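\documentclass[aps,pre]{revtex4}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Certified enumeration of self-avoiding walks on BCC and FCC lattices\\ by iterated length doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number $Z_N$ of $N$-step self-avoiding walks and the sum $P_N$ of their squared end-to-end distances are shown to be computable deterministically, to any fixed relative accuracy and with rigorous error bounds, in time $\exp(O(N^{2/5}\log^2N))$ on the body-centered-cubic (BCC), face-centered-cubic (FCC) and simple cubic lattices. Exact enumeration takes time $\exp(O(N))$ by length doubling, and $\exp(O(N^{2/3}\log N))$ by Zbarsky's algorithm. If $Z_N/\mu^N$ grows polynomially, as series analysis assumes, the new algorithm takes only the quasi-polynomial time $N^{O(\log N)}$, and it encloses the growth constant $\mu$ in an interval of width $\tau$ in time $\exp(O(\log^2(1/\tau)))$. The error bounds do not depend on that assumption. The method doubles the length $\log_2N$ times, each time replacing the set of walks by a short list which has nearly the same probability of avoiding every obstacle.
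\end{abstract}

\maketitle

\section{Introduction}

Counting self-avoiding walks (SAWs) has long been a principal source of quantitative information on lattice polymers~\cite{madras93}. In three dimensions the series are short. On the simple cubic (SC) lattice, the number $Z_N$ of $N$-step SAWs from the origin was found up to $N=30$ with the lace expansion~\cite{clisby07}, and up to $N=36$ with the length-doubling method~\cite{schram11}. In 2017, Schram, Barkema, Bisseling and Clisby~\cite{schram17} used length doubling to reach $N=28$ on the body-centered-cubic (BCC) lattice and $N=24$ on the face-centered-cubic (FCC) lattice, both for $Z_N$ and for the sum $P_N$ of squared end-to-end distances. Up to polynomial factors, the cost of their method is $(2\mu)^{N/2}$, where $\mu$ is the growth constant. This is about $3.61^N$ for BCC and $4.48^N$ for FCC. In 2019, Zbarsky~\cite{zbarsky19} gave an exact algorithm for three-dimensional lattices with cost $\exp(O(N^{2/3}\log N))$. We know of no earlier deterministic method with a power of $N$ below $2/3$ in the exponent, even for finding $Z_N$ to within a factor of two.

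Monte Carlo methods reach much longer walks, and they have since sharpened the BCC and FCC growth constants~\cite{clisby22}. Randall and Sinclair~\cite{randall00} gave a Monte Carlo algorithm for $Z_N$ on the hypercubic lattices whose running time is polynomial under a standard conjecture. The output of such methods is a confidence interval, whereas that of an enumeration is certain.

The series are used through the conjectured asymptotic forms
\begin{align}
Z_N&=A\mu^NN^{\gamma-1}\bigl(1+O(N^{-\Delta})\bigr),\label{eq:z}\\
P_N/Z_N&=\sigma DN^{2\nu}\bigl(1+O(N^{-\Delta})\bigr),\label{eq:p}
\end{align}
where $\sigma$ is the squared step length and $0<\Delta\le1$. For this purpose the trailing digits of $Z_N$ matter little. Indeed, the fits in~\cite{schram17} benefited from a few approximate coefficients, predicted by a non-rigorous extrapolation~\cite{guttmann16}. It is therefore natural to ask how far the series can be continued if only the leading digits are required, but with certainty.

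In this paper we show that, asymptotically, they can be continued much further than by the known exact methods. We specify a lattice by a finite nonempty set of steps in $\mathbb Z^d\setminus\{0\}$. The steps are $(\pm1,\pm1,\pm1)$ for BCC, the permutations of $(\pm1,\pm1,0)$ for FCC, and the permutations of $(\pm1,0,0)$ for SC. Since $Z_{a+b}\le Z_aZ_b$, the limit $\mu=\lim Z_n^{1/n}$ exists and $Z_n\ge\mu^n$. We put $Z_0=1$ and define the correction factor
\begin{equation}
\alpha_N=\max_{0\le n\le N}Z_n/\mu^n .
\end{equation}
Time is measured in bit operations, and implied constants depend only on the lattice. Throughout, $N$ and $1/\eps$ are integers which are at least $2$.

\begin{theorem}\label{thm:main}
For every lattice there is a deterministic algorithm which, given $N$ and $\eps$, computes $Z_n$ and $P_n$ for all $1\le n\le N$ with relative error at most $\eps$, in time
\begin{equation}
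(N\alpha_N/\eps)^{O(\log N)} .
\end{equation}
The algorithm needs no information about $\mu$ or $\alpha_N$.
\end{theorem}

Under Eq.~(\ref{eq:z}), or any polynomial bound on $\alpha_N$, the time is $(N/\eps)^{O(\log N)}$. With no assumption at all we obtain the following.

\begin{theorem}\label{thm:cubic}
On the BCC, FCC and SC lattices, the algorithm of Theorem~\ref{thm:main} runs in time
\begin{equation}
\exp\Bigl(O\bigl(N^{2/5}\log^2N+\log N\,\log(1/\eps)\bigr)\Bigr).
\end{equation}
In particular, time $\exp(O(N^{2/5}\log^2N))$ suffices for a relative error $10^{-N^{2/5}}$.
\end{theorem}

The method draws on several earlier ideas. Building a long SAW by repeatedly joining two shorter ones is the dimerization method of Monte Carlo sampling~\cite{suzuki68,alexandrowicz69}. Replacing all pairs by a sparse, spectrally equivalent set of pairs at each level of a recursion is the idea behind the generator of Impagliazzo, Nisan and Wigderson~\cite{inw94} and derandomized squaring~\cite{rozenman05}. Our selection of the pairs is a variant of the derandomized matrix sampling of Wigderson and Xiao~\cite{wigderson08}. Weighted families which approximately preserve disjointness counts were used by Lokshtanov, Saurabh and Zehavi~\cite{lsz21} to count paths in general graphs, in time exponential in the path length. Letting the algorithm test its own accuracy follows~\cite{randall00}. Finally, Theorem~\ref{thm:cubic} uses the bound $\log\alpha_N=O(N^{2/5}\log N)$, which is due to Kesten~\cite{kesten64} for the SC lattice; we include a short proof which covers all three lattices. Our contribution is a compression of the set of SAWs which is accurate for all obstacles simultaneously, together with an error analysis which allows it to be iterated.

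Section~\ref{sec:method} describes the algorithm. In Sec.~\ref{sec:analysis} we prove the two theorems and derive their consequences for $\mu$, $\gamma$, $\nu$, $A$ and $D$. Section~\ref{sec:conclusion} compares the results with earlier work.

\section{Iterated length-doubling method}
\label{sec:method}

We begin with the idea. Length doubling~\cite{schram11} starts from all SAWs of length $m$ and counts those of length $2m$ by inclusion--exclusion. It does not produce the longer walks, so it cannot simply be applied again. We instead keep a short weighted list of walks which stands in for all walks of length $m$.

Joining every pair from a list of $M$ walks would square the size of the list. However, a joined pair will later be just one segment of a longer walk, and all that the rest of that walk demands of it is to avoid certain sites. Once the midpoint and endpoint of the pair are fixed, this is one condition on the first half and a separate condition on the second half. The acceptable pairs are thus the mutually avoiding pairs in a product set $I\times J$. There are exponentially many product sets, but one operator norm controls them all. As a result, it is enough to join each walk to a small number of partners.

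\subsection{Weightings and corridors}

A \emph{weighting} of length $n$ is a real function $X$ on the SAWs $\omega=(\omega_0=0,\omega_1,\ldots,\omega_n)$. If $X\ge0$, we write $|X|=\sum_\omega X(\omega)$. The constant weighting $1$ is denoted by $U_n$, so that $|U_n|=Z_n$.

If $X$ and $Y$ have lengths $a$ and $b$, their product $XY$ has length $a+b$. It gives the weight $X(\omega)Y(\eta)$ to the SAW whose first $a$ steps form $\omega$ and whose last $b$ steps form $\eta$. Concatenations which are not self-avoiding are discarded. The product is bilinear and associative, $U_0$ is its identity, and
\begin{equation}
U_aU_b=U_{a+b}.
\end{equation}

A \emph{corridor} is a sequence $C=(C_1,\ldots,C_{n-1})$ of arbitrary subsets of $\mathbb Z^d$. Let $X[y,C]$ be the sum of $X(\omega)$ over the SAWs with $\omega_n=y$ and $\omega_i\in C_i$ for $0<i<n$. We measure errors by
\begin{equation}
\|X\|=\sum_{y\in\mathbb Z^d}\max_C\bigl|X[y,C]\bigr| .
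\end{equation}
This quantity obeys the triangle inequality. Taking every $C_i=\mathbb Z^d$ shows that, for $X,Y\ge0$, the totals $|X|$ and $|Y|$ differ by at most $\|X-Y\|$. The next lemma shows that an error measured in this way stays under control when the walks are extended at both ends.

\begin{lemma}\label{lem:context}
Let $Y,W\ge0$ be weightings of lengths $a,b\ge0$, and let $R$ be any weighting of length $n\ge1$. Then $\|YRW\|\le|Y|\,\|R\|\,|W|$.
\end{lemma}

\begin{proof}
By the triangle inequality, we may assume that $Y$ and $W$ are unit weights on single walks $\eta$ and $\zeta$. Fix a corridor $C$ for the whole walk, and write its endpoint as $\eta_a+y+\zeta_b$. The middle part must then have displacement $y$, and the sites at times $0,\ldots,a$ and $a+n,\ldots,a+n+b$ are determined. Let $F$ be the set of these sites.

If two of them coincide, or one of them violates $C$, then $(YRW)[\eta_a+y+\zeta_b,C]=0$. Otherwise, a SAW $\omega$ with $\omega_n=y$ contributes exactly when $\eta_a+\omega_i\in C_{a+i}\setminus F$ for all $0<i<n$. In that case
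\[
(YRW)[\eta_a+y+\zeta_b,C]=R[y,C'],\qquad C'_i=(C_{a+i}\setminus F)-\eta_a .
\]
Take absolute values, maximize over $C$, and sum over $y$.
\end{proof}

\subsection{One doubling}

Let $B$ be an $M\times M$ matrix of zeros and ones, with indices taken modulo $M$. Let $B_t$ be the matrix which agrees with $B$ in the positions $(i,i+t)$ and is zero elsewhere, so that $B=\sum_{t=0}^{M-1}B_t$. A few shifts $t$ are enough to represent $B$ in the operator norm $\|\cdot\|_{\rm op}$.

\begin{lemma}\label{lem:shifts}
Let $0<\theta\le1$, let $p$ be the least even integer with $2^p\ge2M$, and let $K=\lceil48p/\theta^2\rceil$. In time polynomial in $M$ and $K$, one can deterministically find shifts $t_1,\ldots,t_K$, not necessarily distinct, such that
\begin{equation}\label{eq:E}
E=\frac1K\sum_{k=1}^KB_{t_k}-\frac BM
\qquad\text{satisfies}\qquad \|E\|_{\rm op}\le\theta .
\end{equation}
\end{lemma}

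\begin{proof}
Define the symmetric $2M\times2M$ matrices
\[
H_t=\begin{pmatrix}0&B_t-B/M\\(B_t-B/M)^{T}&0\end{pmatrix},
\qquad\text{so that}\qquad \sum_tH_t=0 .
\]
Each $B_t$ has at most one nonzero entry in each row and column, and $B/M$ is the average of the $B_t$. Both therefore have operator norm at most $1$, and $\|H_t\|_{\rm op}\le2$. For symmetric $S$, let $\|S\|_p=(\tr S^p)^{1/p}$ be the Schatten norm. Then $\|H_t\|_p\le2(2M)^{1/p}\le4$.

Start from $S_0=0$. Choose $t_k$ to minimize $\tr\bigl((S_{k-1}+H_t)^p\bigr)$ over $t$, and put $S_k=S_{k-1}+H_{t_k}$. We show by induction that
\begin{equation}\label{eq:S}
\|S_k\|_p^2\le16p^2+32pk .
\end{equation}
Let $u=(16p^2+32p(k-1))^{1/2}$, so that $\|S_{k-1}\|_p\le u$ and $4p/u\le1$. Expand $(S_{k-1}+H_t)^p$ into $2^p$ products and average over $t$. The products with exactly one factor $H_t$ average to zero. By H\"older's inequality for Schatten norms, a product with $j$ factors $H_t$ has trace at most $4^ju^{p-j}$. The minimum over $t$ is at most the average, so
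\[
\|S_k\|_p^p\le u^p\Bigl(1+\sum_{j\ge2}\frac{(4p/u)^j}{j!}\Bigr)
\le u^p\Bigl(1+\frac{16p^2}{u^2}\Bigr)\le(u^2+32p)^{p/2},
\]
where the last step is Bernoulli's inequality. This proves Eq.~(\ref{eq:S}). Since $K\ge p$,
\[
K^2\|E\|_{\rm op}^2=\|S_K\|_{\rm op}^2\le\|S_K\|_p^2\le48pK\le\theta^2K^2 .
\]
The selection requires $KM$ traces. After multiplication by $M$, each is the trace of the $p$th power of an integer matrix with entries of size at most $KM$. The time is therefore polynomial.
\end{proof}

We store a weighting $X$ of length $m\le N$ as a \emph{list}: a sequence of SAWs $\omega^0,\ldots,\omega^{M-1}$, with repetitions allowed, in which each entry carries the same rational weight $w>0$. Thus $|X|=wM$. Let $V=(2\rho N+1)^d$, where $\rho$ is the largest absolute value of a coordinate of a step, so that the walks have at most $V$ different endpoints. A doubling with tolerance $0<\delta\le1$ consists of three operations:
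\begin{itemize}
\item Set $B_{ij}=1$ if $\omega^i$ followed by $\omega^j$ is self-avoiding, and $B_{ij}=0$ otherwise.
\item Find the shifts $t_1,\ldots,t_K$ of Lemma~\ref{lem:shifts}, with $\theta=\delta/V$.
\item For each $i$ and $k$ with $B_{i,i+t_k}=1$, put the concatenation of $\omega^i$ and $\omega^{i+t_k}$ on a new list, with weight $w^2M/K$.
\end{itemize}

\begin{lemma}\label{lem:double}
The new list $X'$ has at most $KM$ entries, and
\begin{equation}
\|X'-XX\|\le\delta\,|X|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bound on the number of entries is immediate. The pair $(i,j)$ contributes the weight $w^2ME_{ij}$ to $X'-XX$, with $E$ as in Eq.~(\ref{eq:E}). Note that $E_{ij}=0$ when the concatenation is not self-avoiding.

Let $M(y)$ be the number of entries of $X$ which end at $y$. Fix an endpoint $y$, a corridor $C$ and a midpoint $y'$. The pairs $(i,j)$ whose concatenation, self-avoiding or not, follows $C$, is at $y'$ at time $m$, and ends at $y$, form a product set $I\times J$. Here $|I|\le M(y')$ and $|J|\le M(y-y')$, so
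\[
\Bigl|\sum_{i\in I,\,j\in J}E_{ij}\Bigr|\le\theta\sqrt{M(y')M(y-y')} .
\]
The right-hand side does not depend on $C$. Summing over $y'$ and $y$, and using the Cauchy--Schwarz inequality, gives
\[
\|X'-XX\|\le w^2M\theta\Bigl(\sum_y\sqrt{M(y)}\Bigr)^2\le w^2M^2\theta V=\delta|X|^2 .\qedhere
\]
\end{proof}

\subsection{The algorithm}

The algorithm builds lists $X_0,\ldots,X_N$, their totals $z_n=|X_n|$, and error bounds $e_n$. It starts with $\delta=1$, $X_0=U_0$, $X_1=U_1$ and $e_0=e_1=0$. For $n=2,\ldots,N$ it does the following:
\begin{itemize}
\item If $n=2m$, obtain $X_n$ by doubling $X_m$ with tolerance $\delta$. If $n$ is odd, form $X_n=X_{n-1}U_1$ exactly, by adding one step to each entry in every self-avoiding way.
\item Compute
\begin{equation}\label{eq:en}
e_n=4n\delta\,\max\{z_az_m^2z_b:\ a,b\ge0,\ m\ge1,\ a+2m+b=n\}.
\end{equation}
\item Test whether
\begin{equation}\label{eq:test}
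e_n\le\eps z_n .
\end{equation}
If the test fails, halve $\delta$ and begin again from $n=2$.
\end{itemize}
By induction, $e_n>0$ for $n\ge2$, and a list which passes the test is nonempty. Thus every doubling is well defined.

\section{Analysis}
\label{sec:analysis}

We first show that $e_n$ is a true error bound, and then that the tests are passed before $\delta$ becomes too small. After that we bound $\alpha_N$ and turn to the critical parameters.

\subsection{Error bounds}

Estimating the error of $X_{2m}$ directly from that of $X_m$ would lose a factor of order $Z_m^2/Z_{2m}$ at every level. We avoid this loss by treating all products of lists together.

\begin{lemma}\label{lem:error}
Suppose that the test~(\ref{eq:test}) has been passed at all lengths less than $n$. Then every product $\Pi=X_{n_1}\cdots X_{n_k}$ with $n_i\ge1$ and $\sum_in_i=n$ satisfies $\|\Pi-U_n\|\le e_n$. In particular,
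\begin{equation}\label{eq:cert}
|z_n-Z_n|\le\|X_n-U_n\|\le e_n .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$. The cases $n=0$, where the empty product is $U_0$, and $n=1$ are trivial. For $j<n$, the induction hypothesis and $\eps\le1/2$ show that every product $Y$ of lists with total length $j$ satisfies
\begin{equation}\label{eq:Y}
|Y|\le Z_j+e_j\le z_j+2e_j\le2z_j .
\end{equation}
This includes the product $U_j=X_1\cdots X_1$.

Suppose that some factor of $\Pi$ has length greater than $1$, and let $X_j$ be the last such factor. Then $\Pi=YX_jU_b$, where $Y$ is a product of lists of total length $a$, and $a+j+b=n$. If $j$ is odd, replace $X_j$ by $X_{j-1}X_1$, which leaves the product unchanged. If $j=2m$, replace $X_j$ by $X_mX_m$. By Lemmas~\ref{lem:context} and~\ref{lem:double} and Eq.~(\ref{eq:Y}), the resulting change satisfies
\[
\|Y(X_{2m}-X_mX_m)U_b\|\le(2z_a)(\delta z_m^2)(2z_b)\le e_n/n .
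\]
Each replacement increases the number of factors by one. After fewer than $n$ replacements all factors equal $X_1$, and the product is $U_n$. The triangle inequality completes the proof.
\end{proof}

\subsection{Running time}

\begin{lemma}\label{lem:stop}
If $\delta\le\eps/(128N\alpha_N^4)$, then the test~(\ref{eq:test}) is passed for every $n\le N$.
\end{lemma}

\begin{proof}
Suppose that it has been passed at all lengths $j<n$. For these lengths, Eq.~(\ref{eq:cert}) gives $z_j\le Z_j+z_j/2$, and hence $z_j\le2Z_j\le2\alpha_N\mu^j$. Substituting in Eq.~(\ref{eq:en}) and using $\mu^n\le Z_n$, we find
\[
e_n\le64N\delta\alpha_N^4\mu^n\le\eps Z_n/2 .
\]
Lemma~\ref{lem:error} also applies at length $n$, so $z_n\ge Z_n-e_n\ge Z_n/2$. Therefore $e_n\le\eps z_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Lambda=\log_2(N\alpha_N/\eps)$. By Lemma~\ref{lem:stop}, the algorithm restarts $O(\Lambda)$ times, and $1/\delta\le256N\alpha_N^4/\eps$ throughout. A doubling of a list with $M$ entries therefore uses $K\le(\log_2M+3)\,2^{O(\Lambda)}$ shifts. If a nonempty list $X_n$ has $2^{\ell_n}$ entries, then for $n\ge2$
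\begin{equation}\label{eq:size}
\ell_n\le\ell_{\lfloor n/2\rfloor}+\log_2\bigl(\ell_{\lfloor n/2\rfloor}+3\bigr)+O(\Lambda).
\end{equation}
The crude inequality $\log_2(\ell+3)\le\ell+2$ gives $\ell_n=O(N\Lambda)$. The logarithmic term in Eq.~(\ref{eq:size}) is thus itself $O(\Lambda)$, and a second use of that equation gives $\ell_n=O(\Lambda\log N)$.

The update $w\mapsto w^2M/K$ is applied at most $\log_2N$ times in succession, so all numerators and denominators have a number of bits polynomial in $N$ and $\Lambda$. Every operation takes time polynomial in $N$, $M$, $K$ and this number of bits. The total time is $2^{O(\Lambda\log N)}$.

On termination, $\|X_n-U_n\|\le\eps z_n\le2\eps Z_n$ for all $n\le N$. We output $z_n$ and $\hat P_n=\sum_\omega X_n(\omega)|\omega_n|^2$. Let $\sigma$ be the largest squared step length. The endpoint $y$ of a SAW with $1\le n\le N$ steps satisfies $1\le|y|^2\le\sigma N^2$. Hence $Z_n\le P_n$, and
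\[
|\hat P_n-P_n|\le\sigma N^2\|X_n-U_n\|\le2\sigma N^2\eps P_n .
\]
Running the algorithm with $\eps/(2\sigma N^2)$ in place of $\eps$ gives relative error at most $\eps$ for both quantities, and changes $\Lambda$ by at most a constant factor.
\end{proof}

\subsection{The correction factor on the cubic lattices}

Theorem~\ref{thm:cubic} follows from Theorem~\ref{thm:main} and the next lemma. We make no attempt to optimize the constant.

\begin{lemma}\label{lem:alpha}
On the BCC, FCC and SC lattices, $\alpha_N\le N^{432\lceil N^{2/5}\rceil}$ for all $N\ge2$.
\end{lemma}

The proof combines the decomposition of Hammersley and Welsh~\cite{hw62} with loop erasure. Call the first coordinate of a site its \emph{height}. On all three lattices, a step changes the height by at most $1$, and the step set is invariant under negation and under reflection of the height. There are also three linearly independent steps $f_1,f_2,f_3$ of nonnegative height, with $f_1$ of height $1$. For BCC take $(1,1,1)$, $(1,-1,1)$, $(1,1,-1)$. For FCC take $(1,1,0)$, $(1,0,1)$, $(0,1,1)$. For SC take the unit vectors.

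A \emph{path} is any sequence of steps, self-avoiding or not. We give an $n$-step path the \emph{mass} $\mu^{-n}$; the mass of a set of paths is the sum of their masses. The \emph{span} of a path is the difference between its greatest and least heights. Its \emph{defect} is $n+1$ minus the number of distinct sites it visits. A path is \emph{ascending} if its first site has least height and its last site has greatest height, with ties allowed. An ascending SAW, including the one with no steps, is a \emph{bridge}.

\begin{lemma}\label{lem:defect}
The mass $G_r$ of the ascending paths with at most $L$ steps and defect at most $r$ satisfies
\begin{equation}
G_r\le\mu(L+1)(1+\mu^2L^4)^r .
\end{equation}
\end{lemma}

\begin{proof}
Let $b_n$ be the number of $n$-step bridges. Any $k$ of them, each followed by the step $f_1$, concatenate to a SAW. Thus $b_n^k\le Z_{k(n+1)}$, and letting $k\to\infty$ gives $b_n\le\mu^{n+1}$. This proves the case $r=0$.

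A \emph{loop} is a closed path with $n\ge2$ steps and $n$ distinct sites. In a loop, choose two different sites, one of least and one of greatest height. The two arcs from the former to the latter are bridges. The loop is determined by these bridges, with the forward arc listed first, and by the position of its starting site. There are therefore at most $n\sum_{j=1}^{n-1}b_jb_{n-j}\le n^2\mu^{n+2}$ loops with $n$ steps, and the loops with at most $L$ steps have mass at most $\mu^2L^3$.

If an ascending path has positive defect, its first return to an earlier site closes a loop, say of $n$ steps. Erasing that loop removes $n$ steps and at most $n-1$ sites, so it lowers the defect. The shorter path has the same endpoints and is still ascending. The original path is determined by the shorter path, the loop, and one of at most $L$ insertion times. Hence $G_r\le(1+\mu^2L^4)G_{r-1}$.
\end{proof}

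\begin{proof}[Proof of Lemma~\ref{lem:alpha}]
Put $s=\lceil N^{2/5}\rceil$ and $\lambda=\lceil N^{3/5}\rceil$. Both lie between $2$ and $N$. Call a bridge \emph{short} if it has at most $\lambda$ steps, and \emph{long} otherwise. Let $h$ be the largest integer such that the short bridges of span $h$ have mass at least $1/(2N)$. It exists because the bridge with no steps has mass $1$. Short bridges have span at most $N$, so those of span greater than $h$ have total mass at most $1/2$.

A \emph{half-space walk} is a SAW whose first site has least height. Let $Q$ be the mass of the half-space walks with at most $N$ steps, and let $Q_*$ be the mass of those among them with span at most $h$. Cutting a SAW at its first lowest site and reversing the first part gives two half-space walks, which determine it. Hence
\begin{equation}\label{eq:Q1}
\alpha_N\le Q^2 .
\end{equation}

We first compare $Q$ with $Q_*$. If a half-space walk has span greater than $h$, cut it at its last highest site. The first part is a bridge of span greater than $h$, and the reflection of the remainder is a shorter half-space walk. Repeat this until the span of the remainder is at most $h$. The sequence of bridges and the final remainder determine the original walk. At most $N/\lambda\le s$ of the bridges are long. If $r$ of them are long, the others form $r+1$ possibly empty runs of short bridges, and the possible choices for each run have mass at most $\sum_{j\ge0}2^{-j}=2$. By Lemma~\ref{lem:defect}, the choices for each long bridge have mass at most $\mu(N+1)$. Therefore
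\begin{equation}\label{eq:Q2}
Q\le Q_*\sum_{r=0}^s2^{r+1}\bigl(\mu(N+1)\bigr)^r .
\end{equation}

It remains to bound $Q_*$. Let $\omega$ be a walk counted by $Q_*$, and let $\eta$ be a short bridge of span $h$. For $v\in\{0,\ldots,s\}^3$, form the path consisting of $\omega$, then $v_1$ steps $f_1$, $v_2$ steps $f_2$ and $v_3$ steps $f_3$, and finally $\eta$. It has at most $5N$ steps. It is ascending, because $\omega$ stays between heights $0$ and $h$, the inserted steps do not descend, and $\eta$ is a bridge which rises by $h$.

Since the $f_i$ are linearly independent, a given site of $\omega$ coincides with a given site of the translated $\eta$ for at most one $v$. For some $v$, the number of sites shared by these two walks is therefore at most
\[
\frac{(N+1)(\lambda+1)}{(s+1)^3}\le\frac{2N\cdot3N^{3/5}}{N^{6/5}}\le6s .
\]
Choose such a $v$ for each pair $(\omega,\eta)$. At most $3s$ steps were inserted, so the resulting path has defect at most $9s$, and its mass is at least $\mu^{-3s}$ times the product of the masses of $\omega$ and $\eta$. This path and the lengths of $\omega$ and $\eta$ determine the pair. Lemma~\ref{lem:defect}, with $L=5N$, now gives
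\begin{equation}\label{eq:Q3}
\frac{Q_*}{2N}\le(N+1)^2\mu^{3s}\cdot\mu(5N+1)\bigl(1+625\mu^2N^4\bigr)^{9s}.
\end{equation}

Finally, $\mu\le12$ and $N\ge2$ imply $\mu\le N^4$, $\mu(5N+1)\le N^8$ and $1+625\mu^2N^4\le N^{21}$. Thus Eq.~(\ref{eq:Q3}) gives $Q_*\le N^{201s+14}$. The sum in Eq.~(\ref{eq:Q2}) is at most $4(24(N+1))^s\le N^{7s+2}$. Hence $Q\le N^{208s+16}\le N^{216s}$, and Eq.~(\ref{eq:Q1}) completes the proof.
\end{proof}

\subsection{Growth constant, exponents and amplitudes}

\begin{corollary}\label{cor:mu}
On the BCC, FCC and SC lattices, for $0<\tau\le1/2$, an interval of width $\tau$ which is guaranteed to contain $\mu$ can be computed deterministically in time $\exp(O(\tau^{-2/3}\log^{8/3}(1/\tau)))$. If $\alpha_N$ is polynomially bounded, the same computation takes time $\exp(O(\log^2(1/\tau)))$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:alpha} gives
\[
\frac{\log Z_N-432\lceil N^{2/5}\rceil\log N}{N}\le\log\mu\le\frac{\log Z_N}{N}.
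\]
An approximation to $Z_N$ with $\eps=1/2$ thus confines $\mu$ to an explicit interval of width $O(N^{-3/5}\log N)$. Take $N$ of order $(\tau^{-1}\log(1/\tau))^{5/3}$, and apply Theorems~\ref{thm:cubic} and~\ref{thm:main}, respectively.
\end{proof}

Inserting exact values from Zbarsky's algorithm in the same inequalities gives the time bound $\exp(\tau^{-10/9+o(1)})$.

\begin{corollary}\label{cor:exp}
If Eqs.~(\ref{eq:z}) and~(\ref{eq:p}) hold, then estimates of $\gamma$, $\nu$, $A$ and $D$ with errors $O(N^{-\Delta}\log N)$ can be computed deterministically in time $N^{O(\log N)}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} up to length $4N$, with $\eps=1/N$. For $n=N$ and $n=2N$, the computed values satisfy
\[
g_n:=\frac{z_n^2}{z_{2n}}=A(n/2)^{\gamma-1}\bigl(1+O(N^{-\Delta})\bigr),\qquad
r_n:=\frac{\hat P_n}{\sigma z_n}=Dn^{2\nu}\bigl(1+O(N^{-\Delta})\bigr).
\]
Hence $\hat\gamma=1+\log_2(g_{2N}/g_N)$ and $\hat\nu=\frac12\log_2(r_{2N}/r_N)$ have errors $O(N^{-\Delta})$. It follows that $\hat A=g_N(N/2)^{1-\hat\gamma}$ and $\hat D=r_NN^{-2\hat\nu}$ have errors $O(N^{-\Delta}\log N)$.
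\end{proof}

Unlike the interval for $\mu$, these last errors involve the unknown constants in Eqs.~(\ref{eq:z}) and~(\ref{eq:p}).

\section{Summary and conclusion}
\label{sec:conclusion}

Table~\ref{tab:summary} compares the deterministic methods for three-dimensional lattices. For any fixed number of leading digits, the power of $N$ in the exponent falls from $2/3$ to $2/5$ unconditionally. Under the asymptotic form assumed in~\cite{schram17}, the cost becomes quasi-polynomial, and the number of terms within reach grows faster than any power of the logarithm of the available time.

\begin{table}[htb]
\caption{\label{tab:summary}
Deterministic methods for $Z_N$ in three dimensions. ``Certified'' means a guaranteed relative error $\eps$, here taken to be fixed. The last column gives the length reached in time $T$ according to the stated bound, with $c$ a positive constant.}
\begin{tabular}{llll}
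\hline
Source & Output & Time & Length reached\\
\hline
This work, given Eq.~(\ref{eq:z}) & certified & $\exp(O(\log^2N))$ & $\exp(c\sqrt{\log T})$\\
This work, unconditional & certified & $\exp(O(N^{2/5}\log^2N))$ & $(\log T)^{5/2-o(1)}$\\
\cite{zbarsky19} (2019) & exact & $\exp(O(N^{2/3}\log N))$ & $(\log T)^{3/2-o(1)}$\\
\cite{schram11,schram17} (2011, 2017) & exact & $(2\mu)^{N/2+o(N)}$ & $c\log T$\\
\hline
\end{tabular}
\end{table}

Because the algorithm adapts to the true value of $\alpha_N$, every better bound on that quantity gives a better bound on its running time. For the square lattice, a recent preprint of Lu~\cite{lu26} gives $\log\alpha_N\le\exp(O(\sqrt{\log N}))$. With this bound, Theorem~\ref{thm:main} gives time $\exp(N^{o(1)})$ for fixed $\eps$, compared with $\exp(O(\sqrt{N\log N}))$ for the exact algorithm of~\cite{zbarsky19}. For the hypercubic lattices with $d\ge5$, Hara and Slade~\cite{hara92} proved that $Z_N\sim A\mu^N$, so the time $(N/\eps)^{O(\log N)}$ is unconditional there.

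The gain is asymptotic, and it concerns certified leading digits; we do not improve the cost of obtaining all digits. The algorithm has not been implemented, and with the constants given here it would not compete with length doubling near $N=30$. It is also slower than the Monte Carlo algorithm of~\cite{randall00}, by a factor $\log N$ in the exponent, in return for having no probability of error. That factor arises because the lists grow at each doubling. A deterministic polynomial-time procedure for reducing each list to a size polynomial in $N/\delta$, with an error of the size allowed in Lemma~\ref{lem:double}, would remove it.

\end{document}
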